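\documentclass{amsart}
\usepackage{amssymb}
\usepackage{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\p}{\partial}
\newcommand{\ec}{\mathfrak{e}}
\newcommand{\CL}{\mathcal{L}}
\newcommand{\CH}{\mathcal{H}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\CX}{\mathcal{X}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]
\numberwithin{equation}{section}

\title[Anisotropic galaxies]{On the stability of anisotropic galaxies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study spherical steady states $F(E,L)$ of the gravitational Vlasov--Poisson system under perturbations with no symmetry. When $F$ depends on the angular momentum $L$, the energy method fails, and no bounded steady state of this kind appears to have been proved stable. We prove spectral stability, in all spherical harmonics at once, for every galaxy that has the density of H\'enon's isochrone and whose distribution function differs from the isotropic one by a compactly supported function that is small in $C^{1,\alpha}$, $\alpha>0$. The statement is false for $\alpha=0$. The proofs carry over to resonant stellar orbits the critical layer analysis by which B\"uhler, Shatah, Walsh, and Zeng justified Miles's theory of wind waves.
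\end{abstract}

\maketitle

\section{Introduction}

This paper is about a classical question of stellar dynamics: can a spherical galaxy be stable when the velocities of its stars are not distributed isotropically?

A galaxy is described by a phase space density $f(t,x,v)\ge0$ on $\R^3\times\R^3$ that solves the gravitational Vlasov--Poisson system
\begin{equation}\label{E:VP}
\p_tf+v\cdot\nabla_xf-\nabla\phi\cdot\nabla_vf=0,\qquad \Delta\phi=4\pi\rho,\qquad \rho=\int f\,dv .
\end{equation}
In a fixed radial potential, each star conserves
\[
E=\tfrac12|v|^2+\phi(x)\qquad\text{and}\qquad L=|x\times v|.
\]
Any $f=F(E,L)$ that generates the potential $\phi$ is therefore a steady state. It is called \emph{isotropic} if $F_L\equiv0$, and \emph{anisotropic} otherwise.

The isotropic case is well understood. The condition $F_E<0$ implies linear stability \cite{An,DFB,KS}, and also nonlinear orbital stability \cite{GR,LMR2}. For anisotropic states, the same condition gives stability under spherically symmetric perturbations \cite{LMR1}. All of these results rest on the positivity of the second variation of the energy. That positivity is lost for an anisotropic galaxy under general perturbations (cf.\ \cite{Ka,PA} and Remark \ref{R:sign}). Lemou, M\'ehats, and Rapha\"el expect that the isotropic class is not optimal, and they leave the anisotropic problem open \cite[Section 1.3]{LMR2}.

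The astrophysical literature shows that the problem is delicate. An early stability claim \cite{GDB} was contradicted by the radial orbit instability; see the survey \cite{MP}. Polyachenko and Shukhman \cite{PS} proposed that instability sets in above a definite level of anisotropy. Palmer and Papaloizou \cite{PP} then found that, if $F$ is unbounded at $L=0$, arbitrarily weak anisotropy is enough, although the growth rates are exponentially small \cite{PPS}. Computations for regular models, such as those of Saha \cite{Sa} for anisotropic isochrones, do indicate a threshold. They cover only finitely many spherical harmonics, however, and cannot exclude very slowly growing modes. Certain singular models, such as the homogeneous sphere of circular orbits, can be solved exactly \cite{FP}, and unstable models that are not monotone in $E$ are studied in \cite{GL,WGLZ}. We know of no proof that any anisotropic spherical galaxy with a bounded distribution function is free of growing modes.

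Our method comes from hydrodynamics. Miles \cite{Mi} explained the generation of water waves by a resonance at the \emph{critical layer}, the height where the wind speed equals the wave speed. B\"uhler, Shatah, Walsh, and Zeng \cite{BSWZ} made this rigorous by treating the wind as a small perturbation of a stable system. A flux identity shows that growth requires a critical layer. H\"older estimates at the layer then control the singular dispersion relation uniformly up to the real axis, so that a perturbation argument can be closed there. We follow the same plan. The isotropic galaxy takes the place of the ocean, the anisotropy takes the place of the wind, and the critical layers are the families of orbits that resonate with the disturbance.

\subsection*{Summary of results}

We work with the potential of H\'enon's isochrone \cite{He,BT},
\begin{equation}\label{E:iso}
\phi=-\frac1{1+\xi},\qquad \xi:=\sqrt{1+r^2},\qquad r:=|x|.
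\end{equation}
It is generated by one isotropic distribution function $F_0(E)$, and by infinitely many anisotropic ones $F=F_0+G$.

\subsubsection*{Stable anisotropic galaxies}
The main result is Theorem \ref{T:stable}. Fix $\alpha>0$ and $E_1<0$, and suppose that $G(E,L)$ vanishes for $E\ge E_1$. If $G$ is small in $C^{1,\alpha}$, then the linearization of \eqref{E:VP} at $F$ has purely imaginary spectrum, and the group it generates grows more slowly than any exponential. The perturbations need have no symmetry, and $G_L$ may have either sign. Without any smallness assumption, at most finitely many spherical harmonics can carry a growing mode.

\subsubsection*{Uniform control of the critical layers}
In \cite{BSWZ} the wave number is fixed and there are finitely many critical layers. Here each harmonic has infinitely many, they reach the degenerate circular and radial orbits, and all degrees $l$ must be handled with one smallness condition. Proposition \ref{P:LAP} shows that the combined effect of all the layers is $O(1/l)$, uniformly in the complex frequency.

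\subsubsection*{Sharpness}
Theorem \ref{T:unstable} shows that one cannot take $\alpha=0$. An anisotropy that is arbitrarily small in $C^1$ can support a neutral wave and drive it by Miles's mechanism. Moreover, each of our stable galaxies is a $C^1$ limit of unstable ones.

\medskip
These are statements about the linearized system; nonlinear stability is not addressed. We also use the explicit orbital frequencies of \eqref{E:iso}, and make no claim for other potentials.

\section{Linearization}\label{S:lin}

We write $P\lesssim Q$ for $P\le CQ$, and $P\asymp Q$ if also $Q\lesssim P$.

\subsection*{Admissible steady states}
With $\Psi=-\phi\in(0,\frac12]$, a direct computation gives
\[
4\pi\rho=\Delta\phi=\Psi^4\big((1-\Psi)^{-2}+(1-\Psi)^{-3}\big).
\]
This power series has positive coefficients, and $\int(-E)_+^{n-3/2}dv=4\pi\sqrt2\,\mathrm{B}(\frac32,n-\frac12)\Psi^n$. Hence $\rho$ is the density of $F_0(E)=\sum_{n\ge4}d_n(-E)_+^{n-3/2}$, where the $d_n$ are positive and grow polynomially. On bound orbits we use
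\[
a:=-1/(2E)\in[1,\infty)
\]
interchangeably with $E$. Then
\begin{equation}\label{E:F0}
-F_0'\asymp a^{-3/2},\qquad |a\,\p_aF_0'|\lesssim a^{-3/2},\qquad w(r):=\int|F_0'|\,dv=\frac{d\rho}{d\Psi}\asymp\xi^{-3}.
\end{equation}
By \eqref{E:b} below, the bound orbits fill the region
\[
\CO:=\{a\ge1,\ 0\le L\le L_c(a)\},\qquad L_c(a):=(a-1)/\sqrt a .
\]
For $A>1$ and $0\le\alpha\le1$, let
\[
X_A^\alpha:=\Big\{G\in C^{1,\alpha}(\CO)\ \Big|\ G=0\text{ for }a\ge A,\quad \int G(E,L)\,dv=0\text{ for all }x\Big\},
\]
where $C^{1,0}=C^1$. For $G\in X_A^\alpha$, the function $F=F_0+G$ is a steady state with potential \eqref{E:iso}. If $\|G\|_{C^1}$ is small, then $F>0$ and $F_E<0$ on $\CO$.

\begin{example}\label{Ex}
Let $h$ be smooth on $[-\frac12,\infty)$ and vanish on $[E_1,\infty)$, where $E_1<0$. Eddington's formula \cite{BT}
\begin{equation}\label{E:Edd}
H(E)=\frac1{\sqrt8\,\pi^2}\int_0^\infty h''(E+s)\,\frac{ds}{\sqrt s}
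\end{equation}
gives a smooth $H$ that vanishes for $E\ge E_1$ and satisfies $\int H\,dv=h(\phi)$. Now let $\chi(E)$ be smooth and vanish for $a\ge A$. The density of $L^2\chi(E)$ is $\frac23r^2\int|v|^2\chi\,dv$. Since $r^2=(1+2\phi)/\phi^2$, it has the form $h(\phi)$. Thus $\pm(L^2\chi-H)\in X^\alpha_A$. In particular, $X_A^\alpha$ is infinite dimensional and contains both radial and tangential anisotropies.
\end{example}

\subsection*{Orbits}
Let $v_r=\dot r$. Conservation of $E$ and $L$ gives
\begin{equation}\label{E:b}
(\xi-a)^2+a\,r^2v_r^2=b^2,\qquad b:=\big((a-1)^2-aL^2\big)^{1/2}.
\end{equation}
Since $rv_r=\xi\dot\xi$, an orbit that starts at its pericenter is given by
\begin{equation}\label{E:Kepler}
\xi=a-b\cos\eta,\qquad \theta:=\eta-\frac ba\sin\eta=\Omega t,\qquad \Omega:=a^{-3/2}.
\end{equation}
Put
\[
\zeta_\pm:=(a\pm1-b)^{1/2}\cos\tfrac\eta2+i\,(a\pm1+b)^{1/2}\sin\tfrac\eta2 .
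\]
Then $|\zeta_\pm|^2=\xi\pm1$, so $r=|\zeta_-||\zeta_+|$, and
\begin{equation}\label{E:dzeta}
\p_\eta\log\zeta_\pm=\frac{b\sin\eta+i\sqrt{(a\pm1)^2-b^2}}{2(\xi\pm1)}.
\end{equation}
The polar angle in the orbital plane has $\eta$-derivative $L\sqrt a\,\xi/(\xi^2-1)$. By \eqref{E:dzeta}, it equals
\[
\arg\zeta_-+(2\beta-1)\arg\zeta_+=:\beta\theta+\Theta(\theta),\qquad \beta(L):=\frac12\Big(1+\frac{L}{\sqrt{L^2+4}}\Big).
\]
The functions $r$ and $\Theta$ are $2\pi$-periodic in $\theta$, with $r$ even and $\Theta$ odd. Setting $\ell_\pm:=\log\zeta_\pm-i\theta/2$, we have $|\im\ell_\pm|\le\pi/2$ and
\begin{equation}\label{E:logX}
\log r+i\Theta=\ell_-+\re\ell_++i(2\beta-1)\im\ell_+ .
\end{equation}
We measure the eccentricity by $\ec:=b/(a-1)=(1-L^2/L_c^2)^{1/2}$.

Identify $\mathbb C$ with the $(x_1,x_2)$-plane. Almost every bound state can be written uniquely as
\[
x=\mathsf R\big(re^{i\Theta}\big),\qquad v=\mathsf R\big((v_r+iL/r)e^{i\Theta}\big),\qquad \mathsf R\in SO(3).
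\]
If $d\mathsf R$ is the normalized Haar measure, then $dx\,dv=8\pi^2L\,dL\,dr\,dv_r\,d\mathsf R$. That is,
\[
dx\,dv=d\mu\,\frac{d\theta}{2\pi}\,d\mathsf R,\qquad d\mu:=\frac{16\pi^3L}{\Omega}\,dE\,dL=\frac{8\pi^3L}{\sqrt a}\,da\,dL .
\]
We denote the average over $\theta$ by $\langle\cdot\rangle$. Let $R_t$ be the rotation of $\mathbb C$ by the angle $t$. The Hamiltonian flow of $E$ is $(\theta,\mathsf R)\mapsto(\theta+\Omega t,\mathsf RR_{\beta\Omega t})$, and that of $L$ is $\mathsf R\mapsto\mathsf RR_t$.

\subsection*{Linearized evolution equation}
Let $T:=v\cdot\nabla_x-\nabla\phi\cdot\nabla_v=\{\cdot,E\}$. The linearization of \eqref{E:VP} at $f=F(E,L)$ is
\[
\p_tg=\CL g:=-Tg+\nabla\psi_g\cdot\nabla_vf,\qquad \Delta\psi_g=4\pi\int g\,dv .
\]
We pose it in $\CX:=L^2(\{E<0\},\,dx\,dv/|F_0'|)$, where $T$ is skew-adjoint. By \eqref{E:F0} and Hardy's inequality, $\|\nabla\psi_g\|_{H^1}\lesssim\|g\|_\CX$. The function $\int|\nabla_vf|^2/|F_0'|\,dv$ is bounded and tends to zero at infinity. Hence $\CL+T$ is compact.

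\subsection*{Eigenvalues and eigenfunctions}
For $l\ge0$, let $Y$ be the spherical harmonic $\re(x_1+ix_2)^l/r^l$, normalized to have mean square one. Let $\CH_l$ be the space of all $\psi=u(r)Y\in\dot H^1(\R^3)$, with squared norm
\[
D=D[\psi]:=\frac1{4\pi}\int|\nabla\psi|^2dx=\int_0^\infty\big(|ru'|^2+l(l+1)|u|^2\big)\,dr .
\]
Functions $u\in C_c^\infty(0,\infty)$ are dense. By \eqref{E:F0}, the form $\int w|\psi|^2dx$ is compact on $\CH_l$.

Expand $Y(\mathsf Re^{it})=\sum_mY_m(\mathsf R)e^{imt}$, where $|m|\le l$ and $m\equiv l$ mod $2$. Since $Y_m(\mathsf RR_t)=e^{imt}Y_m(\mathsf R)$, the $Y_m$ are orthogonal in $L^2(d\mathsf R)$. Their squared norms $y_m$ satisfy $\sum y_m=1$ and $y_{-m}=y_m$. Also $y_l>0$, because $Y_l(\mathrm{Id})\ne0$. We obtain
\[
\psi=\sum_{k\in\mathbb Z}\sum_m u_{km}\,e^{ikθ}Y_m(\mathsf R),\qquad u_{km}(a,L):=\big\langle u(r)e^{im\Theta-ik\theta}\big\rangle=u_{-k,-m}.
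\]
On the $(k,m)$ term, $\{\cdot,L\}$ acts as $im$ and $T$ acts as $i\lambda$, where
\[
\lambda=\lambda_{km}:=\Omega(a)\big(k+m\beta(L)\big).
\]
Now $\nabla\psi\cdot\nabla_vf=F_ET\psi+F_L\{\psi,L\}$. So for $\im\omega>0$, the solution of
\begin{equation}\label{E:g}
(T-i\omega)g=\nabla\psi\cdot\nabla_vf
\end{equation}
has coefficients $(\lambda F_E+mF_L)u_{km}/(\lambda-\omega)$. Testing Poisson's equation with $\bar\psi$ leads to the \emph{dispersion form}
\begin{equation}\label{E:Q}
Q(\omega)[\psi]:=D+\iint g\bar\psi\,dx\,dv=D+\sum_{k,m}y_m\int\frac{\lambda F_E+mF_L}{\lambda-\omega}\,|u_{km}|^2\,d\mu .
\end{equation}
We identify forms with operators on $\CH_l$. Then $Q(\omega)$ is holomorphic for $\im\omega>0$ and differs from the identity by a compact operator. We write $Q_0$ for $Q$ when $G=0$. A nonzero element of $\ker Q(\omega)$ is called a \emph{growing mode of degree $l$}.

\begin{proposition}\label{P:linear}
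Let $G\in X_A^0$ and $\im\omega>0$. Then $-i\omega$ is an eigenvalue of $\CL$ if and only if $Q(\omega)$ has a nontrivial kernel for some $l$. If there are no growing modes at all, then the spectrum of $\CL$ lies in $i\R$, and $\|e^{t\CL}\|\le C_\delta e^{\delta|t|}$ for every $\delta>0$.
\end{proposition}

\begin{proof}
The potentials of the eigenfunctions for $-i\omega$ form a nonzero, finite dimensional, rotation invariant space. It contains an irreducible subspace, and hence a nonzero element of some $\CH_l$. This element lies in $\ker Q(\omega)$. Conversely, let $\psi\in\ker Q(\omega)$ and define $g$ by \eqref{E:g}. The map $\psi\mapsto\psi_g$ commutes with rotations, so $\psi_g\in\CH_l$ by Schur's lemma. Then $Q(\omega)\psi=0$ says that $\psi_g=\psi$.

Both $\CL+T$ and $e^{t\CL}-e^{-tT}$ are compact, and $e^{-tT}$ is unitary. Hence any spectrum of $\CL$ in the open right half-plane, and any spectrum of $e^{\CL}$ outside the closed unit disk, comes from eigenvalues of $\CL$ (see \cite[Chapter IV]{EN}). Finally, the reflection $v\mapsto-v$ conjugates $\CL$ to $-\CL$.
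\end{proof}

\section{Growing modes and critical layers}\label{S:flux}

The denominator $\lambda-\omega$ in \eqref{E:Q} plays the role of $U-c$ in Rayleigh's equation. We call the curves $\{\lambda_{km}=\re\omega\}$ \emph{critical layers}. In this section we draw the conclusions that follow from signs alone. They require only that $G$ be small in $C^1$.

\subsection{The flux identity}
For a given $\psi$, abbreviate
\[
\int(\cdots)\,d\sigma:=\sum_{(k,m)\ne(0,0)}y_m\int(\cdots)\,|u_{km}|^2\,d\mu,\qquad \nu:=-F_E-\frac{mF_L}{\lambda}.
\]
Here $\lambda\ne0$ almost everywhere, because $\beta$ is strictly increasing. Pairing $(k,m)$ with $(-k,-m)$ in \eqref{E:Q} gives
\begin{equation}\label{E:Qsym}
Q(\omega)[\psi]=D-\int\frac{\nu\lambda^2}{\lambda^2-\omega^2}\,d\sigma .
\end{equation}
Taking the imaginary part, we see that every growing mode satisfies
\begin{equation}\label{E:flux}
\omega^2<0\qquad\text{or}\qquad\int\frac{\nu\lambda^2}{|\lambda^2-\omega^2|^2}\,d\sigma=0 .
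\end{equation}
This is the counterpart of the Wronskian identity in \cite{BSWZ}.

\begin{remark}\label{R:sign}
For an isotropic galaxy, $\nu>0$. If $F_L\ne0$ somewhere, then $F_L\neq0$ at a point where $\beta$ is rational. Some $\lambda_{km}$ vanishes there, and $\nu$ takes arbitrarily large values of both signs nearby. This happens however weak the anisotropy is, and it is the reason that the energy method does not apply.
\end{remark}

\subsection{The classical inequalities}
By Parseval's identity, $\int|F_0'|\,d\sigma\le\int w|\psi|^2dx$, with equality when $l$ is odd. The next lemma goes back to Antonov \cite{An}.

\begin{lemma}\label{L:Antonov}
There is a constant $q<1$ such that $\int w|\psi|^2dx\le qD$ for all $\psi\in\CH_l$ with $l\ge2$, and for all $\psi\in\CH_1$ orthogonal to $\psi_*:=\p_{x_1}\phi$. The function $\psi_*$ lies in the kernel of $D-\int w|\psi|^2dx$.
\end{lemma}

\begin{proof}
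Differentiating Poisson's equation shows that $u_*=\phi'>0$ solves $-(r^2u')'+2u=4\pi r^2wu$. Hence, for $u\in C_c^\infty(0,\infty)$,
\[
D-\int w|\psi|^2dx=\int r^2u_*^2\,|(u/u_*)'|^2dr+\big(l(l+1)-2\big)\int|u|^2dr .
\]
Since $r^2w$ is bounded, this settles the case $l\ge2$. For $l=1$, the form is nonnegative and is a compact perturbation of $D$. Its kernel is spanned by $\psi_*$, because the second solution of the ODE behaves like $r^{-2}$ at the origin.
\end{proof}

\begin{lemma}\label{L:low}
If $G\in X_A^0$ and $\varepsilon:=\|G\|_{C^1}$ is small, depending on $A$, then there is no growing mode of degree $0$ or $1$.
\end{lemma}

\begin{proof}
For $l=0$ we have $m=0$. For $l=1$ we have $m=\pm1$, and $|\lambda|\ge\Omega(1-\beta)$ is bounded below on $\{a\le A\}$. In both cases $\nu=|F_0'|(1+O(\varepsilon))>0$. A growing mode has $\sigma\ne0$, since otherwise $Q(\omega)[\psi]=D>0$. So \eqref{E:flux} forces $\omega^2<0$, and \eqref{E:Qsym} gives $D<\int\nu\,d\sigma$. We show that this is impossible.

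For $l=0$ we use the argument of \cite{KS}. Along an orbit, $rv_r$ solves $\ddot h+\kappa^2h=0$ with $\kappa^2:=4\pi\rho+\phi'/r$, and it is positive between the pericenter and the apocenter. On that time interval, therefore, $\int\kappa^2|h|^2dt\le\int|\dot h|^2dt$ for all $h\in H^1_0$. Choose $h$ with $\dot h=\psi-\langle\psi\rangle$. Then
\[
\int|\dot h|^2dt=-\int\dot\psi\,\bar h\,dt\le\Big(\int\frac{|\dot\psi|^2}{\kappa^2}dt\Big)^{1/2}\Big(\int|\dot h|^2dt\Big)^{1/2}.
\]
Since $\dot\psi=u'v_r$ and $\int|F_E|v_r^2\,dv=-\int v_r\p_{v_r}f\,dv=\rho$, it follows that
\[
\int\nu\,d\sigma=\iint|F_E|\,|\psi-\langle\psi\rangle|^2dx\,dv\le\int\frac{\rho}{\kappa^2}|\nabla\psi|^2dx\le D .
\]

For $l=1$, write $D-\int\nu\,d\sigma=D-\int w|\psi|^2dx+\mathcal R[\psi]$. The Hermitian form $\mathcal R[\psi]:=\int(G_E+mG_L/\lambda)\,d\sigma$ has norm $O(\varepsilon)$. Because $\psi_*=-Tv_1$, and $v_1=Tx_1$ contains only the modes $m=\pm1$, the multiplier $m/\lambda$ sends $\psi_*$ to $-\{v_1,L\}=\p_{x_1}L$. Hence $G_E+mG_L/\lambda$ sends $\psi_*$ to $\p_{x_1}[G(E,L)]$, whose integral in $v$ vanishes. Thus $\psi_*$ lies in the kernel of $\mathcal R$ as well. Lemma \ref{L:Antonov} now gives $D-\int\nu\,d\sigma\ge0$ for small $\varepsilon$.
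\end{proof}

\subsection{The necessity of slow critical layers}
When $l$ is bounded, $\nu$ can be negative only where $\lambda$ is small. A growing mode must resonate with these orbits, in the following sense.

\begin{lemma}\label{L:slow}
Given $A$, $l_0$, and $\omega_1>0$, suppose that $G\in X_A^0$ and that $\varepsilon:=\|G\|_{C^1}$ is sufficiently small. Then every growing mode of degree $2\le l\le l_0$ has $|\omega|<\omega_1$.
\end{lemma}

\begin{proof}
Constants in this proof may depend on $A$, $l_0$, and $\omega_1$. Suppose that $|\omega|\ge\omega_1\ge2\sqrt\varepsilon$, and let $\Sigma:=\{|\lambda|\ge\sqrt\varepsilon\}$. On $\Sigma$ we have $\nu=|F_0'|(1+O(\sqrt\varepsilon))>0$, so
\[
\int_\Sigma\nu\,d\sigma\le(q+C\sqrt\varepsilon)D .
\]
Off $\Sigma$ we have $|\nu|\lambda^2\le C\varepsilon|F_0'|$ and $|\lambda^2-\omega^2|\ge\frac34|\omega|^2$. Hence \eqref{E:Qsym} gives
\begin{equation}\label{E:slow}
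D\le\int_\Sigma\frac{\nu\lambda^2}{|\lambda^2-\omega^2|}\,d\sigma+C\varepsilon D .
\end{equation}
If $\omega^2<0$, the integrand is at most $\nu$. Otherwise \eqref{E:flux} gives
\[
|\omega|^2\int_\Sigma\frac{\nu\lambda^2}{|\lambda^2-\omega^2|^2}\,d\sigma\le C\varepsilon D .
\]
In that case we insert $\lambda^2\le|\lambda^2-\omega^2|+|\lambda||\omega|$ in \eqref{E:slow} and apply the Cauchy--Schwarz inequality. Either way, $D\le(q+C\sqrt\varepsilon)D$, which is false for small $\varepsilon$.
\end{proof}

\section{Stability in the presence of critical layers}\label{S:stable}

We can now state the main theorem.

\begin{theorem}\label{T:stable}
Let $A>1$ and $0<\alpha\le1$. Let $\CL$ be the linearization of \eqref{E:VP} at $F_0+G$, where $G\in X_A^\alpha$.
\begin{enumerate}
\item Every growing mode has degree $l\le C(A,\alpha)(1+\|G\|_{C^{1,\alpha}})$.
\item There is $\varepsilon_0=\varepsilon_0(A,\alpha)>0$ such that, if $\|G\|_{C^{1,\alpha}}<\varepsilon_0$, then the spectrum of $\CL$ in $\CX$ is contained in $i\R$, and $\|e^{t\CL}\|\le C_\delta e^{\delta|t|}$ for all $t\in\R$ and $\delta>0$.
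\end{enumerate}
\end{theorem}

Section \ref{S:flux} leaves two regimes open: small $\omega$ and large $l$. To see the difficulty, formally let $\im\omega\to0$ in \eqref{E:Q}. Each critical layer then contributes
\[
i\pi y_m\int(\omega F_E+mF_L)\,|u_{km}|^2\,\delta(\lambda-\omega)\,d\mu .
\]
In both regimes $mF_L$ can dominate $\omega F_E$, so some layers absorb a wave while others amplify it. We do not try to determine the net sign. We show instead that the layers are too weak to let a wave exist, in the sense that $Q(\omega)$ stays invertible up to the real axis.

For a function $W$ on $\CO$, set
\[
\|W\|_*:=\sup a|W|+\sup_{1<a'/a\le2}\frac{a\,|W(a',L)-W(a,L)|}{(\log(a'/a))^\alpha}.
\]
By \eqref{E:F0}, $\|F_0'\|_*<\infty$.

\begin{proposition}\label{P:LAP}
Let $0<\alpha\le1$. For all $l\ge1$, $|m|\le l$, $\psi\in\CH_l$, and $\im\omega>0$,
\begin{equation}\label{E:LAP1}
\sum_k\Big|\int W\frac{\lambda}{\lambda-\omega}|u_{km}|^2\,d\mu\Big|\le C(\alpha)\,\|W\|_*\,\frac Dl .
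\end{equation}
If $W$ vanishes for $a\ge A$, then also
\begin{equation}\label{E:LAP2}
\sum_k\Big|\int W\frac{m}{\lambda-\omega}|u_{km}|^2\,d\mu\Big|\le C(A,\alpha)\,\|W\|_{C^\alpha}\,\frac Dl .
\end{equation}
\end{proposition}

\subsection*{Outline of the proof}
\begin{itemize}
\item[\emph{Step 1.}] We bound a one-dimensional Cauchy integral by a weighted $H^1$ norm, without any reference to the position of the critical layer.
\item[\emph{Step 2.}] We estimate the derivatives of the sequence $(u_{km})_k$ with respect to the orbit. Parseval's identity then lets us sum over all the layers.
\item[\emph{Step 3.}] At fixed $L$, the frequency $\lambda$ is linear in $\Omega$, and at fixed $a$ it is affine in $\beta$. Applying Step 1 in these two directions gives \eqref{E:LAP1} and \eqref{E:LAP2}.
\end{itemize}

\subsection{Estimates near a single critical layer}
Let $J$ be a bounded open interval, and let $d(s)$ be the distance from $s\in J$ to $\p J$. We say that a positive function $M$ is \emph{slowly varying} if $M(s')\asymp M(s)$ whenever $|s'-s|\le d(s)/2$.

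\begin{lemma}\label{L:layer}
Let $M$ and $K$ be slowly varying. Suppose that $|h|\le M$ and
\[
|h(s')-h(s)|\le M(s)\big(|s'-s|/d(s)\big)^\alpha\qquad\text{for }|s'-s|\le d(s)/2 .
\]
Then for all $U\in H^1_{\mathrm{loc}}(J)$ and $z\notin\R$,
\[
\Big|\int_J\frac{h|U|^2}{s-z}\,ds\Big|\lesssim\int_JM\Big(\frac{|U|^2}{d+|s-z|}+\frac{K|U|^2+K^{-1}|d\,U'|^2}{d}\Big)ds .
\]
The constant depends only on $\alpha$ and on the constants of slow variation.
\end{lemma}

\begin{proof}
Let $s_0=\re z$. If $s_0\in J$ and $|\im z|\le d(s_0)$, let $I:=\{|s-s_0|<d(s_0)/2\}$. Otherwise let $I$ be empty. Outside $I$ we have $|s-z|\ge d(s)/3$, so that part of the integral is bounded by the first term on the right.

If $I$ is not empty, rescale so that $s_0=0$, $d(s_0)=1$, and $M(s_0)=1$. On $I$ we then have $d+|s-z|\asymp1$. Put
\[
n_0:=\|U\|_{L^2(I)},\qquad n_1:=n_0+\|U'\|_{L^2(I)},\qquad \delta:=\frac{n_0}{2n_1},
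\]
so that $\sup_I|U|^2\lesssim n_0n_1$. The set $\{|s|>\delta\}\cap I$ contributes $O(n_0^2/\delta)=O(n_0n_1)$. For $|s|<\delta$,
\[
\big|(h|U|^2)(s)-(h|U|^2)(0)\big|\lesssim n_0n_1|s|^\alpha+(n_0n_1)^{1/2}n_1|s|^{1/2}.
\]
Dividing by $|s|$ and integrating gives $O(n_0n_1)$. The constant term also gives $O(n_0n_1)$, because $|\int_{-\delta}^\delta(s-z)^{-1}ds|\le\pi$. Finally, $n_0n_1\le(1+K(0))n_0^2+K(0)^{-1}\|U'\|_{L^2(I)}^2$.
\end{proof}

\subsection{Dependence on the orbit}
Put $p:=L(1+L^2/4)^{1/2}$. At fixed $L$, relation \eqref{E:b} is parametrized by
\[
a=1+\tfrac12L^2+p\cosh\tau,\qquad b=p\sinh\tau,\qquad \tau\ge0 .
\]
The circular orbit is at $a_c(L):=1+\frac12L^2+p$. Since $L^2\le a-1$, we have $p\cosh\tau\asymp a-1$. Therefore $\tanh\frac\tau2\asymp\tanh\tau\asymp\ec$, and
\begin{equation}\label{E:ac}
a-a_c=b\tanh\tfrac\tau2\asymp b\,\ec=(a-1)\ec^2 .
\end{equation}
We use the vector fields
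\[
Z_1:=(a-a_c)\p_a=\tanh\tfrac\tau2\,\p_\tau,\qquad Z_2:=L\ec^2\p_L,
\]
acting in the coordinates $(a,L,\theta)$, and the quantity
\[
N(a,L):=\big\langle\,l|u|^2+l^{-1}|ru'|^2\,\big\rangle .
\]

\begin{lemma}\label{L:orbit}
For $l\ge1$, $|m|\le l$, and $j=1,2$,
\begin{equation}\label{E:orbit}
\sum_k\Big(\ec l\,|u_{km}|^2+\frac{|Z_ju_{km}|^2}{\ec l}\Big)+\sum_{k\ne0}|u_{km}|^2\lesssim\ec N .
\end{equation}
Moreover,
\begin{equation}\label{E:N}
\int\frac Nb\,d\mu\lesssim\frac Dl,\qquad \int_{a\le A}\frac{N}{L\ec}\,d\mu\le C(A)\frac Dl .
\end{equation}
\end{lemma}

\begin{proof}
Let $Z$ be $Z_1$ or $Z_2$. We first claim that
\begin{equation}\label{E:logs}
|Z\log(a+n+n'b)|\lesssim\ec\qquad\text{for }n,n'\in\{-1,0,1\}.
\end{equation}
It suffices to take $n=-1$. For $Z_1$, the claim follows from $a-1\pm b=\frac12L^2+pe^{\pm\tau}$. For $Z_2$, it follows from $a-1\pm b=(a-1)(1\pm\ec)$ and $Z_2\ec=-\ec(1-\ec^2)$.

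By \eqref{E:logs}, the derivative of $\zeta_\pm$ at fixed $\eta$ is $O(\ec|\zeta_\pm|)$. At fixed $\theta$, \eqref{E:Kepler} gives $Z\eta=(a/\xi)\sin\eta\,Z(b/a)$. We also have $|\sin\eta|\,|\p_\eta\zeta_\pm|\le|\zeta_\pm|$ and $\xi\ge a-b$. Hence
\[
|Z\eta\;\p_\eta\zeta_\pm|\le|\zeta_\pm|\,|Z\log(1-b/a)|\lesssim\ec|\zeta_\pm| .
\]
Thus $|Z\ell_\pm|\lesssim\ec$. Since $|Z\beta|\lesssim\ec$ as well, \eqref{E:logX} gives $|Z\log r|+|Z\Theta|\lesssim\ec$. By Parseval's identity,
\[
\sum_k|u_{km}|^2\le N/l,\qquad \sum_k|Zu_{km}|^2=\big\langle|Z(ue^{im\Theta})|^2\big\rangle\lesssim\ec^2lN .
\]
This bounds the first sum in \eqref{E:orbit}, and also the second when $\ec\ge\frac12$. When $\ec\le\frac12$, \eqref{E:Kepler} and \eqref{E:dzeta} give $|\p_\theta\ell_\pm|\lesssim\ec$. Then
\[
\sum_{k\ne0}|u_{km}|^2\le\big\langle|\p_\theta(ue^{im\Theta})|^2\big\rangle\lesssim\ec^2lN .
\]
Taking the geometric mean of this bound and $N/l$ completes \eqref{E:orbit}.

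Next, for any $V=V(a,L)\ge0$,
\[
\int VN\,d\mu=4\pi\int_0^\infty\big(l|u|^2+l^{-1}|ru'|^2\big)\Big(r^2\int_{E<0}V\,dv\Big)dr .
\]
So for \eqref{E:N} it is enough to show that $\int V\,dv\lesssim r^{-2}$ for the two weights. At fixed $x$ we have $dv=2\pi\,dE\,dv_r$, with $|v_r|\lesssim\xi^{-1/2}$ and $a\ge\xi/2$. By \eqref{E:b}, $b^2\ge|\xi-a|\sqrt a\,r|v_r|$. Hence
\[
\int_{E<0}\frac{dv}b\lesssim r^{-1/2}\xi^{-1/4}\int_{\xi/2}^\infty|\xi-a|^{-1/2}a^{-9/4}\,da\lesssim r^{-1/2}\xi^{-2}\le r^{-2}.
\]
On $\{a\le A\}$, the radius is bounded and $\int dv/L\lesssim1/r$. Considering $\ec\ge\frac12$ and $\ec\le\frac12$ separately gives $(L\ec)^{-1}\le C(A)(L^{-1}+b^{-1})$, which finishes the proof.
\end{proof}

\subsection{Summation over the critical layers}

\begin{proof}[Proof of Proposition \ref{P:LAP}]
By density we may assume $u\in C_c^\infty(0,\infty)$.

To prove \eqref{E:LAP1}, we may omit the term $(k,m)=(0,0)$ and assume $\|W\|_*=1$. Fix $L$ with $k+m\beta\ne0$, and use the variable $\Omega\in J:=(0,\Omega_c)$, where $\Omega_c:=a_c^{-3/2}$. Then
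\[
\frac\lambda{\lambda-\omega}=\frac\Omega{\Omega-z},\qquad z:=\frac{\omega}{k+m\beta},\qquad d\mu=\frac{16\pi^3}{3}L\Omega^{-4/3}\,d\Omega\,dL .
\]
Here
\[
d\asymp\frac{\Omega(\Omega_c-\Omega)}{\Omega_c}\asymp\frac{\Omega(a-a_c)}{a}\asymp\frac{\Omega\,b\,\ec}{a},
\]
so $d\,\p_\Omega$ is comparable to $Z_1$. The functions $a$, $a-a_c$, and $a-1$ are slowly varying, and by \eqref{E:ac} so is $\ec$. Apply Lemma \ref{L:layer} with $h=W\Omega^{-1/3}$, $M=Ca^{-1}\Omega^{-1/3}$, and $K=\ec l$, and then integrate in $L$. The $k$th term of \eqref{E:LAP1} is bounded by a constant times
\begin{equation}\label{E:kterm}
\int\frac{\Omega\,|u_{km}|^2}{a\,(d+|\Omega-z|)}\,d\mu+\int\frac1{b\,\ec}\Big(\ec l\,|u_{km}|^2+\frac{|Z_1u_{km}|^2}{\ec l}\Big)d\mu .
\end{equation}
The first integrand is $O(|u_{km}|^2/(b\ec))$. By Lemma \ref{L:orbit}, the sum over $k$ of \eqref{E:kterm} is $O(\int b^{-1}N\,d\mu)=O(D/l)$, apart from one piece. That piece is the first integral for $k=0$ and $m\neq0$, restricted to $\{\ec\le\frac12\}$. We call it $\mathcal I$.

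On $\{\ec\le\frac12\}$ we have $a\le2a_c$ by \eqref{E:ac}. So $d\asymp\Omega_c-\Omega$, and $d+|\Omega-z|\gtrsim d^{1/2}\,\big|\Omega_c-|z|\big|^{1/2}$. Along these orbits,
\[
r^2\ge(a-1-b)(a+1-b)\ge aL^2/3 .
\]
Since $r|u(r)|^2\le2\int_r^\infty s|u||u'|\,ds\le2D/l$, it follows that $|u_{0m}|^2\lesssim D/(l\sqrt a\,L)$. Hence
\[
\mathcal I\lesssim\frac Dl\int_0^\infty\Big|1-\frac{|z|}{\Omega_c}\Big|^{-1/2}\int_{a_c}^{2a_c}\Big(\frac a{a-a_c}\Big)^{1/2}\frac{da}{a^2}\,dL\lesssim\frac Dl\int_0^\infty\Big|1-\frac{|z|}{\Omega_c}\Big|^{-1/2}\frac{dL}{a_c}.
\]
Now $L=L_c(a_c)$ gives $dL\le a_c^{-1/2}da_c$ and $\beta=a_c/(a_c+1)$. Therefore $|z|/\Omega_c=|\omega/m|\,e^s$, where $e^s:=\sqrt{a_c}\,(a_c+1)$. In the variable $s$, the last integral is at most a constant times
\[
\int_0^\infty e^{-s/3}\,\big|1-|\omega/m|e^s\big|^{-1/2}ds .
\]
This is bounded independently of $\omega$ and $m$, which proves \eqref{E:LAP1}.

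For \eqref{E:LAP2}, let $m\ne0$ and allow constants to depend on $A$. When $k=0$, we have $m=\lambda/(\Omega\beta)$, and \eqref{E:LAP1} applies to $W/(\Omega\beta)$. When $k\ne0$, fix $a\le A$ and use the variable $\beta\in J:=(\frac12,\beta(L_c))$. Then
\[
\frac m{\lambda-\omega}=\frac{\Omega^{-1}}{\beta-z},\qquad z:=\frac{\omega/\Omega-k}{m}.
\]
Here $\beta'(L)\asymp1$, so $d\asymp L\ec^2$, the field $d\,\p_\beta$ is comparable to $Z_2$, and $L$ and $\ec$ are slowly varying. Apply Lemma \ref{L:layer} with $h=WL/\beta'$, $M=C\|W\|_{C^\alpha}L$, and $K=\ec l$. Integrate in $a$ and sum over $k\ne0$. By Lemma \ref{L:orbit}, the result is at most
\[
C\|W\|_{C^\alpha}\int_{a\le A}\frac{\ec N}{L\ec^2}\,d\mu\le C\|W\|_{C^\alpha}\frac Dl . \qedhere
\]
\end{proof}

\begin{corollary}\label{C:zero}
Let $l\ge2$. As $\omega\to0$ in the upper half-plane, $Q_0(\omega)$ converges in norm to
\[
Q_0(0):=D-\int|F_0'|\,d\sigma\ge(1-q)D .
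\]
\end{corollary}

\begin{proof}
The lower bound is Lemma \ref{L:Antonov}. Use a smooth cutoff to write $F_0'=W_1+W_2$, where $W_1$ is supported in $\{a\le2R\}$ and $\|W_2\|_*\lesssim R^{-1/2}$. By \eqref{E:LAP1}, the contribution of $W_2$ to $Q_0(\omega)$ is $O(R^{-1/2}D)$. The same holds for $Q_0(0)$, by \eqref{E:N} and $b\le a$. The contribution of $W_1$ to $Q_0(\omega)-Q_0(0)$ is
\[
\omega\int\frac{W_1}{\lambda-\omega}\,d\sigma=O(C(R)|\omega|D)
\]
for small $\omega$. Here we used \eqref{E:LAP2} for $m\ne0$, and $|\lambda|\ge(2R)^{-3/2}$ for $m=0$. Let $\omega\to0$ and then $R\to\infty$.
\end{proof}

\subsection{Proof of Theorem \ref{T:stable}}
Since $\sum y_m=1$, Proposition \ref{P:LAP} gives, for all $l\ge1$ and $\im\omega>0$,
\begin{equation}\label{E:final}
|Q_0(\omega)[\psi]-D|\le\frac ClD,\qquad |Q(\omega)[\psi]-Q_0(\omega)[\psi]|\le\frac Cl\|G\|_{C^{1,\alpha}}D,
\end{equation}
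with $C=C(A,\alpha)$. Part (1) follows at once.

For part (2), assume $\|G\|_{C^{1,\alpha}}\le1$. By part (1), every growing mode has degree at most some $l_0=l_0(A,\alpha)$. By Corollary \ref{C:zero}, there is $\omega_1>0$ such that
\[
\re Q_0(\omega)[\psi]\ge\tfrac12(1-q)D\qquad\text{for }2\le l\le l_0,\ |\omega|\le\omega_1 .
\]
If $G$ is small, then \eqref{E:final} shows that $\re Q(\omega)[\psi]>0$ for $\psi\neq0$ in the same range. Lemma \ref{L:slow} excludes the modes with $2\le l\le l_0$ and $|\omega|\ge\omega_1$, and Lemma \ref{L:low} excludes those with $l\le1$. So there are no growing modes, and Proposition \ref{P:linear} completes the proof. \qed

\section{Instability without H\"older control}\label{S:unstable}

The H\"older norm entered the proof only through Lemma \ref{L:layer}, where it controls the logarithmic singularity at a critical layer. We now show that it cannot be dispensed with. Narrow features in a distribution function are known to destabilize stellar disks \cite{SK} and homogeneous plasmas \cite{HM,LZ}, and our construction is of the same type.

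\begin{theorem}\label{T:unstable}
Let $A>1$ and $\varepsilon>0$.
\begin{enumerate}
\item There is a smooth $G\in X^0_A$ with $\|G\|_{C^1}<\varepsilon$ and $G_L\le0$ such that $F_0+G$ has a growing mode with $\re\omega\ne0$.
\item For every $G_0\in X_A^\alpha$ with $\alpha>0$, there is a smooth $G\in X^0_A$ with $\|G\|_{C^1}<\varepsilon$ and $G_L\le0$ such that $F_0+G_0+G$ has a growing mode with $\re\omega=0$.
\end{enumerate}
\end{theorem}

\begin{proof}
\emph{The perturbation.} Choose $L_0\in(0,L_c(A))$ such that $\beta(L_0)=k_0/l$ is rational and in lowest terms. Then $l\ge3$, and we work in $\CH_l$. Let $\chi(E)\ge0$ be a nonzero smooth function with compact support in $\{a_c(L_0)<a<A\}$. Put
\[
S:=\lambda_{-k_0,l}=\Omega(l\beta-k_0),
\]
which is increasing in $L$. For $|s|\le s_0\ll1$ and $E$ near $\operatorname{supp}\chi$, the equation $S=s$ defines $L=\Lambda(E,s)$, with $\Lambda(E,0)=L_0$. On these curves, every $\lambda_{km}$ with $0<|m|\le l$ and $(k,m)\ne\pm(-k_0,l)$ is bounded away from zero. We call these terms nonresonant.

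The density of $\chi(E)1_{\{S>s\}}$ is
\[
4\pi\int\chi(E)\big(2(E-\phi(r))-\Lambda(E,s)^2/r^2\big)_+^{1/2}\,dE .
\]
It vanishes for $r\le\Lambda$, and for $\phi(r)\ge\max\operatorname{supp}\chi$. Since $\p_E\Lambda=O(s)$, the expression in parentheses has $E$-derivative at least $1$ for $r\ge L_0/2$. Using it as the variable of integration shows that the density is smooth in $(r,s)$. By \eqref{E:Edd}, it is also the density of some $H_s(E)$ that is smooth in $(E,s)$ and vanishes for $a\ge A$.

For a smooth $\gamma\ge0$ supported in $(-s_0,s_0)$, define
\[
G:=\int\gamma(s)\big(H_s(E)-\chi(E)1_{\{S>s\}}\big)\,ds .
\]
Then $G$ is smooth and belongs to $X_A^0$, and
\[
G_L=-\chi\,\gamma(S)S_L\le0,\qquad |G_E|\lesssim\chi\,\gamma(S)+\|\gamma\|_{L^1},\qquad \|G\|_{C^1}\lesssim\sup\gamma .
\]
Fix $\gamma_0>0$ such that $\sup\gamma\le\gamma_0$ implies $\|G\|_{C^1}<\varepsilon$.

The two resonant terms of $G_L$ contribute to \eqref{E:Q} exactly
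\begin{equation}\label{E:res}
-\int\frac{2s\,\gamma(s)}{s^2-\omega^2}\,B_s[\psi]\,ds,\qquad B_s[\psi]:=16\pi^3ly_l\int\frac{\chi\Lambda}{\Omega}\,\big|u_{-k_0,l}(E,\Lambda(E,s))\big|^2\,dE .
\end{equation}
The orbits involved lie in a fixed annulus, where $u$ is $\frac12$-H\"older. So $B_s$ is a compact nonnegative form that is continuous in norm with respect to $s$. It is nonzero at $s=0$, as one sees by concentrating $u\ge0$ near the pericenter of one such orbit.

\emph{Proof of} (1). Replace $\gamma(s)$ by $\gamma(s/\delta)$, where $\gamma$ is now any smooth, compactly supported function with $0\le\gamma\le\gamma_0$. Put $\omega=\delta z$ and let $\delta\to0$. The factor $\lambda/(\lambda-\omega)$ is bounded by $|z|/\im z$. The functions $G_E$ and $G_L$ tend to zero in $L^{3/2}(dx\,dv)$ and have fixed compact support. By Sobolev's inequality, the $G_E$ terms and the nonresonant $G_L$ terms of $Q$ therefore tend to zero in norm. Corollary \ref{C:zero} and \eqref{E:res} give
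\begin{equation}\label{E:limit}
Q(\delta z)\to Q_0(0)-P(z)B_0,\qquad P(z):=\int\frac{2s\,\gamma(s)}{s^2-z^2}\,ds,
\end{equation}
in norm and locally uniformly for $\im z>0$.

The operator $Q_0(0)-\mathsf pB_0$ is singular for a discrete, nonempty set of $\mathsf p>0$. Let $\mathsf p_*$ be one of these values, and suppose that $P(z_*)=\mathsf p_*$ with $\im z_*>0$. The limit in \eqref{E:limit} is then invertible on a small circle around $z_*$, but not at $z_*$. If $Q(\delta z)$ were invertible in the whole disk for a sequence $\delta\to0$, the maximum principle would bound $Q(\delta z_*)^{-1}$ uniformly, which is a contradiction. So a growing mode exists for all small $\delta$, and it remains to find $z_*$.

This is done as in Miles's problem, with $\gamma=\gamma_w+\epsilon\gamma_a$ consisting of a wave and a weak wind. Let $P_w$ and $P_a$ be the corresponding parts of $P$. Take $0\le\gamma_w\le\gamma_0$ supported in $[-2,-1]$. On $(2,\infty)$, the function $P_w$ is positive, satisfies $P_w'<0$, and tends to zero at infinity. As $\gamma_w$ increases to $\gamma_01_{(-2,-1)}$, it converges to $\gamma_0\log\frac{z^2-1}{z^2-4}$, which is unbounded near $z=2$. We can therefore arrange that $P_w(z_0)=\mathsf p_*$ for some real $z_0>2$. This is a neutral wave.

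Now take $\gamma_a\ge0$ smooth and compactly supported in $(0,\infty)$, with $\gamma_a(z_0)>0$. Then $P_a$ is continuous up to the real axis, and $\im P_a(z_0+i0)=\pi\gamma_a(z_0)$. As $\epsilon\to0$,
\[
\epsilon^{-1}\big(P(z_0+\epsilon z_1)-\mathsf p_*\big)\to P_w'(z_0)z_1+P_a(z_0+i0),
\]
locally uniformly for $\im z_1>0$. By Hurwitz's theorem, for small $\epsilon>0$ there is a root $z_*=z_0+O(\epsilon)$ with
\[
\im z_*=\epsilon\,\frac{\pi\gamma_a(z_0)}{|P_w'(z_0)|}+o(\epsilon)>0 .
\]
Since $\re z_*>0$, this proves (1).

\emph{Proof of} (2). Fix $\psi$ with $B_0[\psi]>0$, and decrease $s_0$ so that $B_s[\psi]\ge c>0$ for $|s|\le s_0$. For small $y>0$, choose $0\le\gamma\le\gamma_0$ supported in $(0,s_0)$ and equal to $\gamma_0$ on $[y,s_0/2]$. By \eqref{E:Qsym}, the dispersion form of $F_0+G_0+G$ is Hermitian at $\omega=iy$. The part due to $F_0+G_0$ is bounded uniformly in $y$ by \eqref{E:final}. The $G_E$ terms and the nonresonant $G_L$ terms are uniformly bounded as well. The remaining term \eqref{E:res} is at most
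\[
-c\gamma_0\int_y^{s_0/2}\frac{2s\,ds}{s^2+y^2},
\]
which tends to $-\infty$ as $y\to0$. Hence $Q(iy)[\psi]<0$ for small $y$.

Now fix this $G$ and use the continuation argument of \cite{Go,GL}. By \eqref{E:g}, $|Q(iy')-D|\lesssim D/y'$, so $Q(iy')$ is positive for large $y'$. It is a continuous family of Hermitian compact perturbations of the identity. Its lowest eigenvalue therefore vanishes at some $y'>y$, and this gives a growing mode with $\omega=iy'$.
\end{proof}

\end{document}
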